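\documentclass[aps,twocolumn,prl,letterpaper]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{An Exactly Solvable Current-Driven Critical Point with an Extremal Open-String Horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a current-driven first-order transition and its critical point in closed form, in a holographic conductor described by a probe brane with a radially varying tension. Regularity outside the open-string horizon selects one steady state at each current, so the transition point is obtained without postulating a nonequilibrium thermodynamic potential. All these states are shown to be linearly stable at every wave vector. The exponents of the conductivity are exactly $\beta=1/2$, $\delta=3$ and $\gamma=1$, yet the critical point is not of Landau type. Its effective temperature vanishes although the heat bath is hot. The static correlation length transverse to the current diverges with $\nu=1/4$, the dynamic exponent is $z=2$, and the charge susceptibility vanishes logarithmically. We also obtain the scaling forms of the optical conductivity and of the critical density response. The model is a bottom-up deformation of the D3-D7 action.
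\end{abstract}

\maketitle

{\it Introduction}.---
A steady current is a control parameter with no counterpart in equilibrium. When it drives a system through a phase transition, three questions arise. What fixes the transition point? Are the two phases stable? Does the critical point follow Landau theory? Without a free energy, none of them has a general answer.

The AdS/CFT correspondence~\cite{adscft} turns these questions into problems of classical field theory. Charge carriers are described by a probe brane and the heat bath by a black hole, and the nonequilibrium steady state (NESS) can be computed at any field strength~\cite{KO}.

In the massive D3-D7 system, Nakamura discovered a first-order transition between negative and positive differential conductivity (NDC and PDC), ending at a critical point~\cite{N12}. Matsumoto and Nakamura later obtained $\beta=0.505\pm0.008$, $\delta=3.008\pm0.032$ and $\gamma\simeq1$, in agreement with Landau theory~\cite{MN18}. Related critical and tricritical points have been found since~\cite{others}, and path-dependent departures from Landau theory have been observed at a tricritical point~\cite{KMN}. These results are numerical. The transition point of Refs.~\cite{N12,MN18} rests on a proposed potential that contains a scheme-dependent term. Moreover, Ishigaki, Kinoshita and Matsumoto found that the low-current NDC branch is dynamically unstable at fixed field~\cite{IKM}.

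In this Letter, we construct a current-driven critical point for which all three questions are answered analytically. It lies between two stable PDC phases, and the transition point follows from the equation of motion. At the critical point the horizon seen by the carriers becomes extremal, which produces critical behavior outside Landau theory already at large $N_c$. To our knowledge, such a critical point has not been reported before. The price is that the model is phenomenological. We do not have a string embedding for it, and we do not settle the transition rule of the massive D3-D7 system itself.

Several ingredients are known. We use the conductivity formula of Ref.~\cite{KO}, probes with variable tension~\cite{CGKKM}, and the open-string metric and its temperature~\cite{OSM}. Analytic $J$-$E$ curves with a maximal current occur in nonlinear electrodynamics~\cite{BP}. The closest precedent for our mechanism is the confining trailing string of Kiritsis, Mazzanti and Nitti~\cite{conf}, which accumulates at a minimum of its tension. Our selection rule also resembles the extremal-current principle of driven lattice gases~\cite{ext}.

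{\it Holographic model}.---
The heat bath at temperature $T$ is the AdS-Schwarzschild geometry
\begin{equation}
ds^2=r^2(-f\,dt^2+dx^2+dy^2+dz^2)+\frac{dr^2}{r^2f},
\end{equation}
with $f=1-r_H^4/r^4$ and $r_H=\pi T$. The AdS radius and $2\pi\alpha'$ are set to 1. The carriers are described by a $U(1)$ gauge field with the action
\begin{align}
S&=-N\int d^5x\;\tau(r)\sqrt{-\det(g+F)},\label{S}\\
\tau(r)&=\left(1+M^4/r^4\right)^p.
\end{align}
The profile $\tau$ takes the place of the factor $\cos^3\theta$ of the D3-D7 action. It is a fixed property of the bath, independent of $T$ and of the drive. Covariantly, $\tau=(1+\frac12H_{ab}H^{ab})^p$, where $H=M^2dy\wedge dz$ is a constant spectator flux. We neglect the backreaction of $H$ and of the probe.

For the ansatz below, $p=0$ gives the massless D3-D7 system, and $p=1/2$ gives the same system in a magnetic field $M^2$ parallel to the current. We shall see that a transition occurs precisely for $p>3/4$, and we work out $p=1$ in full. The system is neutral and homogeneous, and the current density $J>0$ along $x$ is the control parameter. We set $N=M=1$ unless they are displayed.

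{\it Nonlinear conductivity}.---
With $A_x=-Et+a(r)$, the Lagrangian is ${\cal L}=-\tau r^2\sqrt\Delta$, where
\begin{equation}
\Delta=\frac{U}{r^2f}+r^2f\,a'^2,\qquad U=r^4-r_*^4,
\end{equation}
and $r_*^4=r_H^4+E^2$. The equation of motion says that $J=\partial{\cal L}/\partial a'=-\tau r^4fa'/\sqrt\Delta$ is constant. Squaring this and eliminating $a'$, we obtain
\begin{equation}
V\Delta=\tau^2r^4U,\qquad V=j(r)^2-J^2,\label{key}
\end{equation}
where $j^2=\tau^2r^6f$.

As shown below, $r=r_*$ is the causal horizon of all fluctuations of the probe. We therefore define a NESS as a solution with $E>0$ for which $\Delta$ is smooth and positive on $r\ge r_*$.

The function $U$ is positive for $r>r_*$ and has a simple zero at $r_*$. By (\ref{key}), a NESS requires the same of $V$. Conversely, if $V$ has these properties, (\ref{key}) defines a smooth positive $\Delta$, and $a'=-J\sqrt\Delta/(\tau r^4f)$ solves the equation of motion. Now $j(r_H)=0$ and $j\to\infty$ at the boundary, so $j(r)=J$ has a largest root. Hence
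\begin{equation}
r_*=\max\{r:\ j(r)=J\}.\label{rule}
\end{equation}
If this root is simple, there is exactly one NESS with current $J$. Otherwise there is none. The conductivity is
\begin{equation}
\sigma=J/E=\tau(r_*)\,r_*.\label{sigma}
\end{equation}

Equation (\ref{sigma}) is the formula of Ref.~\cite{KO}, but it is only a necessary condition. Equation (\ref{rule}) adds that $J=\min_{r\ge r_*}j(r)$, so the current is limited by the narrowest bottleneck outside the horizon. Wherever (\ref{sigma}) would predict NDC, no NESS exists.

{\it Nonequilibrium phase transitions}.---
Let $p=1$, and write $s=r^4$, $s_H=r_H^4$ and $s_*=r_*^4$. Then $j^2=(s-s_H)(s+1)^2s^{-3/2}$, and
\begin{gather}
\frac{dj^2}{ds}=h(s)\left[(s-s_0)^2+\epsilon\right],\quad h=\frac{3(s+1)}{2s^{5/2}},\label{dj}\\
s_0=\frac{1+s_H}{6},\qquad \epsilon=\frac{34s_H-1-s_H^2}{36}.
\end{gather}
The smaller zero of $\epsilon$ is $s_H=17-12\sqrt2=b^4$, where $b=\sqrt2-1$. There $s_0=b^2\equiv s_c$ and $\epsilon\propto T-T_c$. Using $1-b^2=2b$ and $1+b^2=2\sqrt2\,b$, we find the critical point
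\begin{equation}
\pi T_c=(\sqrt2-1)M,\qquad J_c=4(\sqrt2-1)NM^3,\label{cp}
\end{equation}
with $E_c^2=2b^3$, $\sigma_c=\sqrt{8/b}$, $r_c=\sqrt b$ and $h_c=h(s_c)=3\sqrt2/b^4$.

For $T>T_c$, the function $j$ is strictly increasing outside the black hole. This is clear when $\epsilon>0$. When $s_H\ge17+12\sqrt2$, both zeros of (\ref{dj}) lie below $2s_0<s_H$. Thus $E(J)$ is smooth, and we have a crossover.

For $0<T<T_c$, the bracket in (\ref{dj}) equals $2s_H(1+s_H)/3>0$ at $s=s_H$, and $s_H<s_0$. Hence $j$ has a local maximum at $s_-$ and a local minimum at $s_+$, where $s_\pm=s_0\pm\sqrt{-\epsilon}>s_H$. Define
\begin{equation}
J_t(T)=(s_++1)\,s_+^{-3/4}\sqrt{s_+-s_H}.\label{Jt}
\end{equation}
For $J<J_t$ the largest root in (\ref{rule}) lies below $s_-$, and for $J>J_t$ it lies above $s_+$. Therefore $E$ and $\sigma$ jump at $J_t$, and (\ref{Jt}) is the exact first-order line. The NESS is unique on each side, so there are no competing branches for a potential to compare. At $J=J_t$ itself there are also solutions with a pole of $a'$ at $s_+$, analogous to those of Ref.~\cite{conf}. They do not exist at other currents.

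One qualification concerns the interior. For $J_t<J\le j(s_-)$, $V$ has further zeros behind $r_*$, where $\Delta$ diverges. This singularity is hidden from the boundary, as are the conical singularities of massive D7-branes in an electric field~\cite{cone}. Our definition admits these states, whereas demanding reality throughout the interior would exclude them. Every other NESS extends smoothly to $r_H$. All the exponents below can be read off from those states alone.

We use the definitions of Refs.~\cite{N12,MN18}. The jump of $\sigma$ scales as $|T-T_c|^\beta$, and $|\sigma-\sigma_c|\propto|J-J_c|^{1/\delta}$ at $T_c$. The susceptibility $|\partial\sigma/\partial J|$ scales as $|T-T_c|^{-\gamma}$. Put
\begin{equation}
w=s_*-s_0,\qquad \ell^2=w^2+\epsilon.
\end{equation}
Integration of (\ref{dj}) gives the equation of state
\begin{equation}
J^2-j(s_0)^2=h(s_0)\Big(\frac{w^3}{3}+\epsilon w\Big)+O(w^4+|\epsilon|w^2).\label{eos}
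\end{equation}
Also $\sigma=s_*^{1/4}+s_*^{-3/4}$ has a nonzero derivative at $s_c$.

Setting $\epsilon=0$ gives $\delta=3$. On the first-order line the high-field phase ends at $w_+=\sqrt{-\epsilon}$. There the cubic, minus its value at $w_+$, is $(w-w_+)^2(w+2w_+)/3$. The low-field phase therefore ends at $w=-2w_++O(\epsilon)$, and $\beta=1/2$. Finally,
\begin{equation}
\frac{\partial\sigma}{\partial J}=\frac{2J}{h(s_*)\,\ell^2}\frac{d\sigma}{ds_*}.
\end{equation}
To leading order, $\ell^2=\epsilon$ on the line $\sigma=\sigma_c$ above $T_c$, and $\ell^2=3|\epsilon|$ at the end of the low-field phase. Thus $\gamma=1$ on both sides. The ratio of the amplitudes is 3, whereas Landau theory with the equal-area rule gives 2.

For general $p$, $dj^2/ds$ is a positive multiple of
\begin{equation}
3s^2-(4p-3+s_H)s+(4p-1)s_H,
\end{equation}
which equals $2s_H(1+s_H)>0$ at $s=s_H$. For $p\le3/4$ this quadratic increases for $s\ge s_H$, and there is no transition. For $p>3/4$ it has two roots above $s_H$ at small $T$. Its discriminant is positive at $s_H=0$ and negative at $s_H=4p-3$, so the roots merge at a simple zero of the discriminant. We then recover the form (\ref{dj}). Since $\sigma^2=j^2/(s_*-s_H)$, the derivative $d\sigma/ds_*$ is again nonzero at the critical point. Our arguments use only this local structure, so the exponents are the same for all $p>3/4$.

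{\it Stability and effective temperature}.---
Write $(g+F)^{-1}=G^{-1}+\Theta$, where $G=g-Fg^{-1}F$ is the open-string metric and $\Theta$ is antisymmetric. At second order in a fluctuation $\delta F$, the matrix $\Theta$ enters (\ref{S}) only through
\[
\tfrac18({\rm tr}\,\Theta\,\delta F)^2-\tfrac14{\rm tr}(\Theta\,\delta F)^2 .
\]
Our $F$ has rank two, and so does $\Theta$. With $\Theta^{ab}=m^an^b-n^am^b$, each of the two terms equals $\frac12(\delta F_{ab}m^an^b)^2$, and they cancel. What remains is Maxwell theory,
\begin{equation}
S_2=-\frac14\int d^5x\;W\,G^{ac}G^{bd}\,\delta F_{ab}\,\delta F_{cd},\label{S2}
\end{equation}
with $W=\tau r^2\sqrt\Delta>0$.

Direct evaluation gives $G_{xx}=\Delta$ and $G_{tt}=-U/r^2$, and the $(t,r)$ block has determinant $-\Delta/r^2$. In terms of $d\tilde t=dt+Ea'dr/U$,
\begin{equation}
G=-\frac{U}{r^2}d\tilde t^2+\Delta\Big(\frac{dr^2}{U}+dx^2\Big)+r^2(dy^2+dz^2).\label{G}
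\end{equation}
This metric is static, with a horizon at $r_*$. Define $\Omega=V/U$, so that $\Delta=\tau^2r^4/\Omega$. The tortoise coordinate
\begin{equation}
d\zeta=-\frac{r\sqrt\Delta}{U}dr=-\frac{\tau\,dU}{4U\sqrt\Omega}\label{zeta}
\end{equation}
runs from $0$ at the boundary to $\infty$ at $r_*$. Since $-Ea'=r\sqrt\Delta$ at $r_*$, we have $t=\tilde t-\zeta$ there up to a smooth function. The solution is thus regular on a future horizon.

Suppose that a source-free mode $\delta F\propto e^{-i\omega t+i\vec k\cdot\vec x}$ is smooth at $r_*$ and has ${\rm Im}\,\omega>0$. Its energy with respect to $\tilde t$, per unit boundary volume, is
\begin{align}
{\cal E}=\frac12\int_{r_*}^\infty dr\,W\Big[&\sum_i|G^{\tilde t\tilde t}|G^{ii}|\delta F_{\tilde ti}|^2\nonumber\\
&+\sum_{i<j}G^{ii}G^{jj}|\delta F_{ij}|^2\Big],
\end{align}
where $i,j$ run over $r,x,y,z$. Every term is nonnegative. Near the horizon, the energy per unit $\zeta$ and the energy flux are $O(e^{-2\zeta\,{\rm Im}\,\omega})$ at fixed $\tilde t$. Near the boundary $\delta A=O(r^{-2})$, so the integral converges and the flux vanishes. Hence ${\cal E}$ is finite and conserved. It is also proportional to $e^{2\tilde t\,{\rm Im}\,\omega}$, so $\delta F=0$.

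No NESS therefore has a growing mode, for any wave vector or polarization. The proof also applies when the current is held fixed at a finite radial cutoff, because the flux through the cutoff is proportional to $\delta\vec E\cdot\delta\vec J$.

The Hawking temperature of (\ref{G}) is $\pi T_*=\sqrt\Omega/\tau$, evaluated at $r_*$. Let $\sigma_d=\partial J/\partial E$. From $s_*=s_H+E^2$ we get $\Omega(r_*)=dj^2/ds=\sigma\sigma_d$. Therefore
\begin{equation}
\pi T_*=r_*\sqrt{\sigma_d/\sigma}=\sqrt{h(s_*)}\;\ell/\tau(r_*).\label{Teff}
\end{equation}
The first equality holds for any profile $\tau$. It shows that, for the action (\ref{S}), a point with $\sigma_d=0$ necessarily has zero effective temperature. Here $T_*\propto(T-T_c)^{1/2}$ along $\sigma=\sigma_c$, and $T_*\propto|J-J_c|^{1/3}$ along $T=T_c$.

{\it Critical correlations}.---
We now approach the critical point from $T\ge T_c$, so that $|w|\le\ell\to0$. The symbol $\asymp$ means equality up to factors bounded above and below independently of $\ell$. By its definition, $\Omega$ is the mean of $dj^2/ds$ over $[s_*,s_*+U]$. For $0\le U\le1$, Eq.~(\ref{dj}) gives
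\begin{equation}
\Omega=h_c\Big(\frac{U^2}{3}+wU+\ell^2\Big)\big[1+O(U+\ell)\big],\label{Om}
\end{equation}
where the last factor is bounded away from zero. The form $U^2/3+wU+w^2$ is positive definite, so $\Omega\asymp(U+\ell)^2$. The metric (\ref{G}) thus develops a throat, $\ell\ll U\ll1$, which becomes infinitely long at the critical point.

Consider a static perturbation $\phi(r)e^{iky}$ of $A_{\tilde t}$ or of $A_x$. These probe the charge and the current correlations transverse to the drive. Each obeys $(P\phi')'=k^2Q\phi$, where (\ref{S2}) gives
\begin{align}
P_t&=r^2\sqrt\Omega,& Q_t&=\frac{\tau^2r^4}{U\sqrt\Omega},\nonumber\\
P_x&=\frac{U\Omega^{3/2}}{\tau^2r^4},& Q_x&=\frac{\sqrt\Omega}{r^2}.
\end{align}
Regularity requires $\phi(r_*)=0$ in the charge channel and finite $\phi(r_*)$ in the current channel.

At $k=0$ the charge susceptibility $\chi$ satisfies $\chi^{-1}=\int_{r_*}^\infty dr/P_t$. Inserting (\ref{Om}) and $dr=dU/4r^3$, we find
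\begin{gather}
\chi^{-1}=A\ln(1/\ell)+O(1),\label{chi}\\
A=\frac{\sqrt3}{4r_c^5\sqrt{h_c}}=\frac{1}{4\sqrt{2-\sqrt2}}.\nonumber
\end{gather}
The critical state is incompressible.

The static response has poles at those $k^2<0$ for which a regular solution vanishes at the boundary. The nearest pole defines the correlation length $\xi$, and
\begin{equation}
\xi^{-2}=\min_\phi\frac{\int P\phi'^2dr}{\int Q\phi^2dr}.\label{Ray}
\end{equation}
For $U\le1$ we have $P_t\asymp U+\ell$, $Q_t\asymp[U(U+\ell)]^{-1}$, $P_x\asymp U(U+\ell)^3$ and $Q_x\asymp U+\ell$. A fixed bump function of $U/\ell$, supported in $\ell<U<2\ell$, then gives $\xi^{-2}\le C\ell$ in both channels. Here $C$ denotes constants independent of $\ell$.

For the opposite bound, the Cauchy-Schwarz inequality gives $\phi(r)^2\le K(r)\int P\phi'^2dr$, where $K$ is the integral of $1/P$ from $r$ to an endpoint at which $\phi$ vanishes. Hence $\xi^2\le\int QK\,dr$. For $U>1$ we integrate to the boundary. There $P\asymp r^3$ and $Q\asymp1/r$, so this region contributes $O(1)$. For $U\le1$ we integrate to the horizon in the charge channel and to the boundary in the current channel, which gives
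\[
K_t\le C\ln(1+U/\ell),\qquad K_x\le C\,\frac{\ln(2+\ell/U)}{(U+\ell)^3}.
\]
With $v=U/\ell$, the two contributions are at most
\[
\frac C\ell\int_0^\infty\frac{\ln(1+v)}{v(1+v)}dv,\qquad
\frac C\ell\int_0^\infty\frac{\ln(2+1/v)}{(1+v)^2}dv,
\]
and both integrals converge. We conclude that, in both channels,
\begin{equation}
\xi\asymp\ell^{-1/2}\asymp T_*^{-1/2}.\label{xi}
\end{equation}
Along $\sigma=\sigma_c$ this is $\xi\asymp(T-T_c)^{-\nu}$ with $\nu=1/4$, in place of the Landau value $1/2$. Along $T=T_c$ it is $\xi\asymp|J-J_c|^{-1/6}$.

We turn to the dynamics. We work at leading order in the scaling limit, by matching the throat to the outer region as in Ref.~\cite{FLMV}. A uniform perturbation $\delta A_x=\alpha(\zeta)e^{-i\omega\tilde t}$ obeys
\begin{equation}
\partial_\zeta(Z\partial_\zeta\alpha)+\omega^2Z\alpha=0,\qquad Z=\frac{\Omega}{\tau r}.
\end{equation}
At the horizon $Z=\sigma_d$. Conservation of $Z\,{\rm Im}(\bar\alpha\,\partial_\zeta\alpha)$ then gives ${\rm Re}\,\sigma(\omega)=\sigma_d|\alpha(\infty)/\alpha(0)|^2$ for the linear response about the NESS.

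On the line $\sigma=\sigma_c$ we have $w=O(\epsilon)$, so $\Omega\simeq h_c(U^2/3+\epsilon)$ for $U\ll1$. With $\kappa=4\pi T_*$, Eq.~(\ref{zeta}) integrates to $U=\sqrt{3\epsilon}/\sinh\kappa\zeta$, and $Z=\sigma_d\coth^2\kappa\zeta$. Substitution shows that the ingoing solution is
\begin{equation}
\alpha=e^{i\omega\zeta}\left[1-i(\omega/\kappa)\tanh\kappa\zeta\right].
\end{equation}
It equals $1+O(\omega^2\zeta^2)$ at small $\zeta$, and it matches a constant in the outer region. For $\omega\sim T_*\to0$, therefore,
\begin{equation}
{\rm Re}\,\sigma(\omega)\simeq\sigma_d\Big[1+\frac{\omega^2}{(4\pi T_*)^2}\Big]
\simeq\sigma_d+\frac{\sigma_c\,\omega^2}{16\,r_c^2}.\label{ac}
\end{equation}
The characteristic frequency is $T_*\asymp\xi^{-2}$, so $z=2$.

The same exponent appears at the critical point itself. For a perturbation $\propto e^{-i\omega\tilde t+iky}$, let $D=W\delta F^{r\tilde t}$, whose boundary value is the induced charge density. The Maxwell equations and the Bianchi identity combine into
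\begin{equation}
\tau r\,\partial_\zeta\Big(\frac{\partial_\zeta D}{\tau r}\Big)+\Big(\omega^2-\frac{k^2U}{r^4}\Big)D=0.\label{D}
\end{equation}
Up to a contact term, the density response is $\chi(\omega,k)=k^2/Y$ at the boundary, where $Y=-\partial_\zeta D/(\tau rD)$.

At $\ell=0$, Eqs.~(\ref{zeta}) and (\ref{Om}) give $U/r^4\simeq g/\zeta$ in the throat, with $g=\sigma_cA=2^{-3/4}/b$. Equation (\ref{D}) becomes the Coulomb wave equation. Its ingoing solution is the Whittaker function ${\cal W}_{-i\eta,1/2}(-2i\omega\zeta)$, with $\eta=gk^2/2\omega$. For $1\ll\zeta\ll1/|\omega|$, the expansion of this function gives
\[
\sigma_cY\simeq-i\omega-gk^2\left[\ln(-2i\omega\zeta)+\psi(1+i\eta)+2\gamma_E\right],
\]
where $\psi$ is the digamma function and $\gamma_E$ is Euler's constant.

In the outer region, (\ref{D}) reduces to $\partial_\zeta Y=-k^2U/(\tau r^5)$ for $\omega\sim k^2\to0$. Integrating to the boundary adds $k^2\int dr/P_t=k^2(A\ln\zeta+{\rm const})$ to $Y$. The dependence on the matching point cancels, and we obtain
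\begin{equation}
\chi(\omega,k)\simeq\frac{\sigma_ck^2}{-i\omega+gk^2\left[\ln\dfrac{i\Lambda}{\omega}-\psi\Big(1+\dfrac{igk^2}{2\omega}\Big)\right]},\label{crit}
\end{equation}
where $\Lambda$ is a constant of order $M$. Apart from the logarithm, this is a function of $\omega/k^2$. Its static limit is $\chi^{-1}\simeq A\ln(1/k^2)$, which agrees with (\ref{chi}) and (\ref{xi}) at $k\sim1/\xi$.

Mean-field values of $\beta$, $\delta$ and $\gamma$ therefore do not imply that a current-driven critical point is described by Landau theory. In the present model they coexist with $T_*=0$, $\nu=1/4$ and a vanishing compressibility. Whether a stable string construction can realize this class of critical points remains open.

\begin{thebibliography}{99}

\bibitem{adscft}
J.~M.~Maldacena, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 231 (1998);
S.~S.~Gubser, I.~R.~Klebanov and A.~M.~Polyakov, Phys.\ Lett.\ B {\bf 428}, 105 (1998);
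E.~Witten, Adv.\ Theor.\ Math.\ Phys.\ {\bf 2}, 253 (1998).

\bibitem{KO}
A.~Karch and A.~O'Bannon, JHEP {\bf 0709}, 024 (2007) [arXiv:0705.3870].

\bibitem{N12}
S.~Nakamura, Phys.\ Rev.\ Lett.\ {\bf 109}, 120602 (2012) [arXiv:1204.1971].

\bibitem{MN18}
M.~Matsumoto and S.~Nakamura, ``Critical exponents of nonequilibrium phase transitions in AdS/CFT correspondence,'' arXiv:1804.10124.

\bibitem{others}
M.~Ali-Akbari and A.~Vahedi, Nucl.\ Phys.\ B {\bf 877}, 95 (2013) [arXiv:1305.3713];
T.~Imaizumi, M.~Matsumoto and S.~Nakamura, arXiv:1911.06262;
D.~Endo, Y.~Fukazawa, M.~Matsumoto and S.~Nakamura, JHEP {\bf 2303}, 173 (2023) [arXiv:2302.13535].

\bibitem{KMN}
M.~Kanazawa, M.~Matsumoto and S.~Nakamura, ``Landau theory, effective temperature, and tricritical phenomena in a holographic nonequilibrium steady state,'' arXiv:2608.23378, and references therein.

\bibitem{IKM}
S.~Ishigaki, S.~Kinoshita and M.~Matsumoto, ``Dynamical stability and filamentary instability in holographic conductors,'' arXiv:2112.11677.

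\bibitem{CGKKM}
C.~Charmousis, B.~Gout\'eraux, B.~S.~Kim, E.~Kiritsis and R.~Meyer, ``Effective holographic theories for low-temperature condensed matter systems,'' arXiv:1005.4690.

\bibitem{OSM}
K.-Y.~Kim, J.~P.~Shock and J.~Tarr\'io, arXiv:1103.4581;
J.~Sonner and A.~G.~Green, Phys.\ Rev.\ Lett.\ {\bf 109}, 091601 (2012);
S.~Nakamura and H.~Ooguri, arXiv:1309.4089.

\bibitem{BP}
M.~Baggioli and O.~Pujol\`as, ``On effective holographic Mott insulators,'' arXiv:1604.08915.

\bibitem{conf}
E.~Kiritsis, L.~Mazzanti and F.~Nitti, ``The confining trailing string,'' arXiv:1311.2611.

\bibitem{ext}
J.~Krug, Phys.\ Rev.\ Lett.\ {\bf 67}, 1882 (1991);
V.~Popkov and G.~M.~Sch\"utz, Europhys.\ Lett.\ {\bf 48}, 257 (1999).

\bibitem{cone}
T.~Albash, V.~G.~Filev, C.~V.~Johnson and A.~Kundu, JHEP {\bf 0808}, 092 (2008);
J.~Erdmenger, R.~Meyer and J.~P.~Shock, JHEP {\bf 0712}, 091 (2007).

\bibitem{FLMV}
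T.~Faulkner, H.~Liu, J.~McGreevy and D.~Vegh, ``Emergent quantum criticality, Fermi surfaces, and AdS$_2$,'' arXiv:0907.2694.

\end{thebibliography}
\end{document}
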